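\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}
\title{Material time in the microscopic picture of aging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate glasses in which, as reported for SiO$_2$, the rate of single particle jumps depends on the waiting time while the distribution of cage times does not. Without assuming that successive jumps are independent, we determine all cases in which such a glass has a material time. For the persistence function exactly one family remains. It fixes the cage time distribution, the jump rate, the clock and the master curve in closed form. The cage time distribution must cross over from a power law to an exponential, on the same time scale on which the jump rate levels off. We realize this family in a model with detailed balance and derive a sharp bound for the case that the material time is only approximate. If the whole trajectory following a jump is independent of age, the incoherent scattering function never has an exact material time. The mean squared displacement can have one, but it is never that of the persistence. All results are analytical and apply to strong and fragile glass formers alike.
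\end{abstract}

\maketitle

A liquid that is cooled rapidly from a temperature $T_{\rm i}$ to a low temperature $T_{\rm f}$ falls out of equilibrium, and its relaxation slows down with the waiting time $t_{\rm w}$. Two simple pictures of this aging are in use.

The first is based on single particle jumps. Warren and Rottler found for fragile glass formers that the time between two jumps has a distribution independent of $t_{\rm w}$ \cite{WR}. Vollmayr-Lee, Bjorkquist and Chambers found the same for the strong glass former SiO$_2$, and concluded that only the number of jumping particles per unit time ages \cite{VBC}. They also observed that the distribution $P(\Delta t_{\rm b})$ of cage times changes from a power law to an exponential near the equilibration time. Helfferich et al.\ then derived the jump rate from a continuous time random walk (CTRW) and confirmed it for silica and a polymer melt \cite{Helf15}. Such theories assume independent cage times and take their distribution as input. Whether renewal processes describe aging has been disputed \cite{BRS}, but renewal-type particle dynamics was recently found even in an athermal solid \cite{VMS}.

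The second picture is Narayanaswamy's material time \cite{Nara,Dyre26}: two-time functions become stationary when time is read from a suitable clock. It is tested via the triangular relation of Cugliandolo and Kurchan \cite{CK}. B\"ohmer et al.\ measured such a clock directly \cite{Boh24}, and reported a breakdown of this scaling in metallic glasses \cite{Boh26}. Amari et al.\ found in simulations that different observables are best described by different clocks \cite{Amari}. One case in which both pictures hold is well known. It is the long time limit of the trap model, which has a pure power law $P(\Delta t_{\rm b})$ and never equilibrates \cite{BD,GL}.

We determine here all cases in which both pictures hold. We allow for equilibration, for correlations between jumps, and for jumps of finite and age dependent duration. The functions which each picture takes as input then follow from the theory.

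We use the jump events of Ref.~\cite{VBC}. Jump $k$ of a particle lasts from $t_k^{\rm i}$ to $t_k^{\rm f}$, displaces it by $\Delta{\bf R}$, and is followed by the cage time $\Delta t_{\rm b}=t_{k+1}^{\rm i}-t_k^{\rm f}$. Every cage is eventually left. We write $s$ for the waiting time, $t>s$ for a later time, and $u=t-s$ for the lag. Let $\nu(s)>0$ be the mean number of jumps per particle and unit time which end at $s$, and let $N(t)=\int_0^t\nu\,ds$. Our first hypothesis expresses the finding of Ref.~\cite{VBC}:

(A) Among the cages entered at time $s$, the fraction $S(u)$ with $\Delta t_{\rm b}>u$ does not depend on $s$.

We need (A) only for lags $u>u_0$, where $u_0>0$ is an arbitrary cutoff. An initial transient can be discarded by moving the origin of time.

The persistence $\Pi(s,t)$ is the probability that a particle stays in one cage from $s$ to $t$. This cage is either the initial one, which lasts beyond $t$ with some probability $\Pi_0(t)$, or it was entered at the end of exactly one jump. Adding these disjoint events gives
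\begin{equation}
\Pi(s,t)=\Pi_0(t)+\int_0^s\nu(r)S(t-r)\,dr .
\label{eq:pers}
\end{equation}
No independence of different cages has been used.

We also consider displacement functions $C(s,t)=\langle f({\bf r}(t)-{\bf r}(s))\rangle$, where ${\bf r}$ is the cage position, updated at the end of each jump. The choice $f=\cos({\bf q}\cdot{\bf r})$ gives the incoherent scattering function $C_q$, and $f={\bf r}^2$ gives the mean squared displacement. For these we take literally that only the rate ages:

(A$'$) The joint distribution of $\Delta{\bf R}$ and of the displacement ${\bf X}(u)$ during a time $u\ge0$ after the jump does not depend on when the jump ends.

This holds for a CTRW, but it also allows correlated and reversible jumps. As a function of $s$, $f({\bf r}(t)-{\bf r}(s))$ changes only when a jump ends. Summing these changes gives
\begin{equation}
C(s,t)=f(0)-\int_s^t\nu(r)K(t-r)\,dr ,
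\label{eq:disp}
\end{equation}
with $K(u)=\langle f({\bf X}(u))-f({\bf X}(u)+\Delta{\bf R})\rangle$. Thus both kinds of two-time function satisfy
\begin{equation}
\partial_sC(s,t)=\nu(s)K(t-s),
\label{eq:fact}
\end{equation}
where $K=S$ for $C=\Pi$. We assume throughout that for $s>0$ and $u>u_0$ the function $C$ is twice continuously differentiable, with nonzero first derivatives of opposite sign.

A material time $\xi(t)$ makes $C$ a function of $\xi(t)-\xi(s)$. In terms of the relaxation time $\tau=dt/d\xi>0$, this gives
\begin{equation}
\tau(s)\,\partial_sC+\tau(t)\,\partial_tC=0 .
\label{eq:mt}
\end{equation}
We say that $C$ has a material time if Eq.~(\ref{eq:mt}) holds for all $s>0$ and $u>u_0$ with some continuously differentiable $\tau$. Short lags, for which no data collapse is expected, are left out.

It is known that the triangular relation implies a material time \cite{CK,Dyre15}; in our setting the argument is short. Let $C_{jk}=C(t_j,t_k)$ and suppose $C_{13}=F(C_{12},C_{23})$ with differentiable $F$. The Jacobian of $(C_{12},C_{23},C_{13})$ with respect to $(t_1,t_2,t_3)$ then vanishes. For $Q=-\partial_sC/\partial_tC$ this reads $Q_{12}Q_{23}=Q_{13}$. Hence, for a fixed $s_0$, the ratio $\tau(s)=Q(s_0,t_3)/Q(s,t_3)$ is the same for all large $t_3$. It satisfies $Q(s,t)=\tau(t)/\tau(s)$, which is Eq.~(\ref{eq:mt}).

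We first solve Eqs.~(\ref{eq:fact}) and (\ref{eq:mt}) together. For real $\lambda$ we define
\begin{equation}
m(u)=\frac{1-e^{-\lambda u}}{\lambda},\qquad g(u)=\frac{e^{\lambda u}-1}{\lambda},
\end{equation}
with $m=g=u$ for $\lambda=0$. We say that the system ages if $\nu(t)$ is not constant for $t>u_0$.

(I) \emph{Let the system age, and let $C$ satisfy Eq.~(\ref{eq:fact}) and have a material time. Then either $K$ is constant for $u>u_0$ and $\tau\propto1/\nu$, or there are constants $\lambda$, $\tau_0$, $b\ne0$ and $\alpha\ne0$ such that for $t>0$ and $u>u_0$}
\begin{equation}
\tau(t)=\tau_0+b\,m(t),\quad \nu\propto\tau^{\alpha-1},\quad K(u)\propto g(u)^{-\alpha}.
\label{eq:family}
\end{equation}

To prove this we differentiate Eq.~(\ref{eq:mt}) with respect to $s$ and insert Eq.~(\ref{eq:fact}). With
\begin{equation}
z(u)=-\frac{K'(u)}{K(u)},\qquad a(s)=\frac{(\tau\nu)'(s)}{\nu(s)}
\end{equation}
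we obtain
\begin{equation}
z(u)\,[\tau(s+u)-\tau(s)]=a(s).
\label{eq:key}
\end{equation}
For the persistence, $z(u)$ is the rate of escape from a cage which has already lasted for a time $u$. Functional equations of this type are classical \cite{Lund,dHF}, and we solve this one directly.

Suppose first that $a$ vanishes identically, so that $\tau\nu$ is constant. If $z\neq0$ on some interval, every $u$ in this interval is a period of $\tau$. Then $\tau$ and $\nu$ are constant, which is excluded. Therefore $z=0$, and we have the first alternative.

Suppose next that $a(s_1)\ne0$ for some $s_1$. By Eq.~(\ref{eq:key}) at $s_1$, $z$ has no zeros and $h=1/z$ is continuously differentiable. Dividing Eq.~(\ref{eq:key}) by $z$ and differentiating with respect to $u$ gives
\begin{equation}
\tau'(s+u)=a(s)\,h'(u).
\label{eq:pex}
\end{equation}
If $\tau$ were constant for $t>u_0$, then $a$ would vanish there and $\nu$ would be constant there too. So $\tau'(t_1)\ne0$ for some $t_1>u_0$. By Eq.~(\ref{eq:pex}), $a\ne0$ on $(0,t_1-u_0)$ and $h'\neq0$ on $(u_0,t_1)$. Hence $\tau'\ne0$ on $(u_0,2t_1-u_0)$. Repeating this step shows that no factor in Eq.~(\ref{eq:pex}) ever vanishes.

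The logarithms of the absolute values therefore obey Pexider's equation $F_1(s+u)=F_2(s)+F_3(u)$, whose continuous solutions are linear with a common slope \cite{Aczel}. Thus $\tau'(t)=be^{-\lambda t}$ for $t>u_0$ and $a(s)=\alpha be^{-\lambda s}$ for $s>0$. Equation (\ref{eq:key}) with $s>u_0$ now yields
\begin{equation}
z(u)=\alpha/m(u).
\label{eq:haz}
\end{equation}
Inserting this back into Eq.~(\ref{eq:key}) extends the form of $\tau$ to all $t>0$. Integrating $z=\alpha g'/g$ gives $K$, and integrating $(\tau\nu)'/(\tau\nu)=\alpha\tau'/\tau$ gives $\nu$. This proves (I), for cooling as well as for heating.

We now apply (I) to the persistence after a quench, where the clock slows down and jumps become rarer.

(II) \emph{Assume (A), and let $\Pi$ have a material time with $\tau$ strictly increasing and $\nu$ strictly decreasing. Then there are constants $0<\alpha<1$, $\lambda\ge0$ and $t_*\ge0$ such that, for lags above $u_0$ and up to the unit and origin of $\xi$,}
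\begin{align}
P(\Delta t_{\rm b})&\propto e^{\lambda\Delta t_{\rm b}}\,g(\Delta t_{\rm b})^{-1-\alpha},\label{eq:P}\\
\nu(t_{\rm w})&\propto m(t_{\rm w}+t_*)^{\alpha-1},\label{eq:nu}\\
\xi(t)&=\ln g(t+t_*),\label{eq:xi}\\
\Pi(s,t)&\propto I_\alpha\!\left(\frac{g(s+t_*)}{g(t+t_*)}\right),\label{eq:Pi}
\end{align}
\emph{where $I_\alpha(x)=\frac{\sin\pi\alpha}{\pi}\int_0^xp^{\alpha-1}(1-p)^{-\alpha}dp$.}

Indeed, $S(u)\to0$ for $u\to\infty$. This excludes the first alternative of (I) and requires $\alpha>0$ and $\lambda\ge0$. The monotonicity of $\tau$ and $\nu$ gives $b>0$ and $\alpha<1$. Defining $t_*$ by $g(t_*)=\tau_0/b$ and rescaling $\xi$, we have $\tau(t)=m(t+t_*)$. Equations (\ref{eq:P})--(\ref{eq:xi}) follow, since $P=-S'$.

For $x=g(s+t_*)/g(t+t_*)$ one has $\partial_sx=x/\tau(s)$ and $1/x-1=g(u)/\tau(s)$. Therefore
\begin{equation}
\partial_sI_\alpha(x)=\frac{\sin\pi\alpha}{\pi}\,\tau(s)^{\alpha-1}g(u)^{-\alpha},
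\label{eq:dI}
\end{equation}
which is proportional to $\partial_s\Pi$. So $\Pi$ differs from a multiple of $I_\alpha(x)$ by a function of $t$ alone. This function is constant by Eq.~(\ref{eq:mt}) and vanishes for $t\to\infty$, which proves Eq.~(\ref{eq:Pi}).

For $\lambda=0$ we recover the arcsine law of the trap model \cite{BD,GL}. For $\lambda>0$, Eq.~(\ref{eq:P}) crosses over at $\Delta t_{\rm b}\sim1/\lambda$ from $\Delta t_{\rm b}^{-1-\alpha}$ to $e^{-\alpha\lambda\Delta t_{\rm b}}$. The jump rate decays as $(t_{\rm w}+t_*)^{\alpha-1}$ and levels off at $t_{\rm w}\sim1/\lambda$. The power law decay of the rate, the crossover, and the agreement of the two time scales were separate numerical observations in Ref.~\cite{VBC}. Given a material time, all three follow from (A).

Result (II) also excludes a stretched exponential master curve, and a subaging clock $\tau\propto t_{\rm w}^\mu$ with $0<\mu<1$. Furthermore, if the system equilibrates, then by (A) $S$ is the equilibrium function at $T_{\rm f}$. So $\alpha$ and $\lambda$ depend on $T_{\rm f}$ alone, and $T_{\rm i}$ enters only through the time shift $t_*$.

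The same conclusion holds if the data collapse is only asymptotic. Consider a sequence of systems obeying (A), for example with decreasing $T_{\rm f}$, each with its own unit of time. Let their persistence functions converge pointwise to a function $\Pi$ which has the regularity assumed above and vanishes for $t\to\infty$. For smooth $\phi$ and $\chi$ with compact supports in $(0,\infty)$ and $(u_0,\infty)$, define
\begin{equation}
B(\phi,\chi)=-\iint\Pi(s,t)\,\partial_s[\phi(s)\chi(t-s)]\,ds\,dt .
\end{equation}
For each system Eq.~(\ref{eq:pers}) gives $B=\int\phi\nu\,ds\int\chi S\,du$, so that
\begin{equation}
B(\phi_1,\chi_1)B(\phi_2,\chi_2)=B(\phi_1,\chi_2)B(\phi_2,\chi_1).
\end{equation}
This identity passes to the limit because $0\le\Pi\le1$. Shrinking the supports to points shows that the limit satisfies Eq.~(\ref{eq:fact}) for some $\nu$ and $K$. If it ages and has a material time, (I) applies. Then $K$ is monotonic, and $\Pi(s',t)-\Pi(s,t)\to0$ for $t\to\infty$ forces $K\to0$. Hence (II) applies to the limit as well.

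Next we show that every member of the family occurs after a temperature quench in a model with detailed balance. We attach to each particle an independent coordinate $\rho\ge0$, which may be viewed as its distance from a mobile defect. It obeys
\begin{equation}
d\rho=\left[\frac{(1-2\alpha)D}{\rho}-\frac{\lambda\rho}{2}\right]dt+\sqrt{2D}\,dW,
\label{eq:model}
\end{equation}
with a Wiener process $W$ and reflection at $\rho=0$. Here $0<\alpha<1$ is fixed, while $D$ and $\lambda$ depend on temperature. Detailed balance holds with respect to the density $\propto\rho^{1-2\alpha}e^{-\rho^2/2\ell^2}$, where $\ell^2=2D/\lambda$.

We call an interval without zeros of $\rho$ a cage if it is longer than $u_0$. Each burst of zeros between two cages is a jump, to which we assign an independent vector $\Delta{\bf R}$ with a fixed isotropic distribution. At constant temperature the excursions of $\rho$ from zero form a Poisson point process \cite{RY}. Jump durations and cage times are therefore independent, with distributions that do not change with age. Both (A) and (A$'$) hold.

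Equation (\ref{eq:model}) is the radial Ornstein-Uhlenbeck process, whose excursion lengths are known to follow Eq.~(\ref{eq:P}) \cite{PY}. We use its standard representation by a Bessel process $Z$ of dimension $2-2\alpha$ with $Z(0)=0$. For any thermal history starting from equilibrium at $T_{\rm i}$, let $\Lambda(t)=\int_0^t\lambda\,dt'$. Then
\begin{equation}
\rho(t)=e^{-\Lambda/2}Z(\theta(t)),\quad \theta(t)=\ell_{\rm i}^2+2\int_0^tDe^{\Lambda}dt'.
\end{equation}
To check this, apply It\^o's formula to $\rho^2$ and note that $Z(\theta)$ has the density $\propto Z^{1-2\alpha}e^{-Z^2/2\theta}$. The probability that $Z$ has no zero in $[\theta_1,\theta_2]$ is $I_\alpha(\theta_1/\theta_2)$ \cite{MO,Bertoin}. For $u>u_0$ we thus find
\begin{equation}
\Pi(s,t)=I_\alpha\big(\theta(s)/\theta(t)\big),
\end{equation}
and $\xi=\ln\theta$ is an exact material time for every thermal history. For a quench with $\ell_{\rm i}<\ell_{\rm f}$ we have $\theta=\ell_{\rm i}^2+2Dg(t)\propto g(t+t_*)$, where $m(t_*)=\ell_{\rm i}^2/2D$. With Eq.~(\ref{eq:dI}) this reproduces Eqs.~(\ref{eq:P})--(\ref{eq:Pi}). The cases $\lambda=0$ and $t_*=0$ correspond to $\ell_{\rm f}=\infty$ and $\ell_{\rm i}=0$.

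We turn to displacement functions, for which Eq.~(\ref{eq:disp}) imposes a further constraint.

(III) \emph{Assume (A$'$), and let the system age with $\nu$ bounded and $N(\infty)=\infty$. Let $K$ be bounded on finite intervals, with a limit $K(0^+)\ne0$. Then $C$ has a material time if and only if, for $u>u_0$,}
\begin{equation}
C(s,t)=c_0+c_1[N(t)-N(s)],\qquad c_1\ne0 .
\label{eq:lin}
\end{equation}

Clearly Eq.~(\ref{eq:lin}) implies a material time $\xi=N$. Conversely, in the first alternative of (I), $C+K[N(t)-N(s)]$ depends on $t$ alone and satisfies Eq.~(\ref{eq:mt}). It is therefore constant, which gives Eq.~(\ref{eq:lin}). It remains to exclude Eq.~(\ref{eq:family}).

We fix $u>u_0$. Inserting Eq.~(\ref{eq:disp}) into Eq.~(\ref{eq:mt}) gives, for $s=t-u>0$,
\begin{equation}
\int_0^u\nu'(t-v)K(v)\,dv=\nu(s)K(u)\left[\frac{\tau(s)}{\tau(t)}-1\right].
\label{eq:con}
\end{equation}
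Let $y=g(u)\tau'(t)/\tau(t)$, $x=g(v)/g(u)$ and $k(x)=K(v)/K(u)$. Equation (\ref{eq:family}) implies $\tau(t-v)=\tau(t)(1-yx)$, so that $y<1$ and Eq.~(\ref{eq:con}) becomes
\begin{equation}
(1-\alpha)\int_0^1(1-yx)^{\alpha-2}k(x)\,dx=(1-y)^{\alpha-1}.
\label{eq:int}
\end{equation}
If $y$ were independent of $t$, then $\tau$ and $\nu$ would be pure exponentials, contrary to our assumptions on $\nu$. So Eq.~(\ref{eq:int}) holds on an interval of $y$, and by analyticity for all $y<1$.

For $\alpha=1$ it reads $0=1$. For $\alpha>1$ and $y\to-\infty$, the left side is $O(|y|^{\alpha-2})$ while the right side grows as $|y|^{\alpha-1}$. For $\alpha<1$, comparing powers of $y$ gives
\begin{equation}
\int_0^1x^nk(x)\,dx=\frac1{n+1-\alpha},\qquad n=0,1,\ldots
\end{equation}
An integrable function on $[0,1]$ is determined by its moments, so $k(x)=x^{-\alpha}$ almost everywhere. Since $\alpha\ne0$, this contradicts that $K(0^+)$ is finite and nonzero. This proves (III).

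For the scattering function, $|K|\le2$, and $K(0^+)=1-\langle\cos{\bf q}\cdot\Delta{\bf R}\rangle>0$ whenever ${\bf q}\neq0$ and $\Delta{\bf R}$ has a density. Since $C_q$ is bounded, it cannot satisfy Eq.~(\ref{eq:lin}). Thus $C_q$ has no exact material time, whatever clock and cutoff are chosen, although the deviation may be small. The same argument applies to $\Pi$ if jumps are instantaneous and (A) holds for all lags. The family (II) therefore requires either jumps of finite duration, as in Ref.~\cite{VBC} and in our model, or age dependent short cages, or a limit of the kind considered above.

In contrast, for uncorrelated jump vectors the mean squared displacement equals $\langle\Delta R^2\rangle[N(t)-N(s)]$. Its clock is the number of jumps, as in the CTRW analysis of Ref.~\cite{Helf14}. If the persistence has a material time $\xi$, Eq.~(\ref{eq:family}) relates the two clocks by
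\begin{equation}
\frac{dN}{dt}\propto\left(\frac{d\xi}{dt}\right)^{1-\alpha}.
\end{equation}
They never coincide, because $\alpha>0$. For comparison, Amari et al.\ found after temperature up-jumps that the mean squared displacement obeys the triangular relation within numerical accuracy, that the scattering function shows small deviations, and that the clocks differ \cite{Amari}. This is the pattern given by (III). We do not know whether (A$'$) holds in their system.

Since simulation data satisfy neither picture exactly, we ask finally how accurately the two can hold together. Both sides of Eq.~(\ref{eq:key}) vanish in equilibrium, so we compare them by their ratio. Let $U$ be any set of at least two lags above $u_0$ on which $z>0$, such as a finite observation window. We say that the accuracy is $\varepsilon$ if
\begin{equation}
e^{-\varepsilon}\le\frac{z(u)[\tau(s+u)-\tau(s)]}{a(s)}\le e^{\varepsilon}
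\label{eq:eps}
\end{equation}
for all $s>0$ and $u\in U$. This measures the error relative to the aging effect itself, not the absolute scatter of a collapse plot.

The definition also covers deviations from (A). For an age dependent $S(u|s)$, Eq.~(\ref{eq:key}) holds with $z$ replaced by $-\partial_u\ln S(u|s)$ and $a$ by $\tau\partial_s\ln[\tau\nu S(u|s)]$. If these differ from $z(u)$ and $a(s)$ by factors of at most $e^{\varepsilon_1}$ and $e^{\varepsilon_2}$, one adds $\varepsilon_1+\varepsilon_2$ to $\varepsilon$.

(IV) \emph{Let $\tau$ be strictly monotonic and bounded near $t=0$, and let Eq.~(\ref{eq:eps}) hold. Define the equilibration rate of the clock by}
\begin{equation}
\lambda=\sup\Big\{p:\int_0^\infty e^{pt}|\tau'(t)|\,dt<\infty\Big\}.
\label{eq:lam}
\end{equation}
\emph{Then $\lambda>-\infty$, and there is an $\alpha>0$ such that}
\begin{equation}
e^{-\varepsilon}\le z(u)\,m(u)/\alpha\le e^{\varepsilon}\qquad(u\in U).
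\label{eq:stab}
\end{equation}
\emph{Here $m$ is formed with this $\lambda$, and is replaced by $1$ if $\lambda=\infty$.}

For the proof let $\Delta_u(s)=|\tau(s+u)-\tau(s)|$. Equation (\ref{eq:eps}) implies
\begin{equation}
z(u)\Delta_u(s)\le e^{2\varepsilon}z(u')\Delta_{u'}(s)
\label{eq:pair}
\end{equation}
for all $u,u'\in U$. It suffices to show that
\begin{equation}
z(u)m(u)\le e^{2\varepsilon}z(u')m(u'),
\label{eq:goal}
\end{equation}
since we can then take for $\alpha$ the geometric mean of the supremum and the infimum of $zm$ on $U$.

If $\tau$ decreases, then $\lambda\ge0$. If $\tau$ increases, Eq.~(\ref{eq:pair}) with $u>u'$ gives $\tau(s+u)\le{\rm const}\times\tau(s+u')$. So $\tau$ grows at most exponentially, and again $\lambda>-\infty$.

If $\lambda=\infty$, then $E(s)=\int_s^\infty|\tau'|\,dt$ decays faster than every exponential. Hence $E(s+u_0)/E(s)\to0$ along some sequence of $s$. Along this sequence $\Delta_u(s)/E(s)\to1$ for each $u\in U$, and Eq.~(\ref{eq:goal}) follows.

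For finite $\lambda$ we average over $s$ with weights close to the threshold of convergence, in the spirit of Patterson's construction \cite{Patt}. For $\eta>0$ and $L>0$ let
\begin{equation}
w(t)=\exp[\lambda t+\eta(L-|t-L|)].
\end{equation}
The integral $M_L=\int_0^\infty w|\tau'|\,dt$ is finite, because $w\le e^{2\eta L}e^{(\lambda-\eta)t}$. It diverges for $L\to\infty$, because $w=e^{(\lambda+\eta)t}$ for $t<L$. Exchanging the order of integration gives
\begin{equation}
\int_0^\infty\! w\Delta_u\,ds=\int_0^\infty\! dt\,|\tau'(t)|\int_0^{\min(u,t)}\!\!w(t-v)\,dv .
\label{eq:avg}
\end{equation}
The range $t<u$ contributes an amount which is independent of $L$ once $L>u$. For $t>u$, $w(t-v)$ differs from $w(t)e^{-\lambda v}$ by a factor of at most $e^{\eta u}$. After division by $M_L$, all limit points of Eq.~(\ref{eq:avg}) for $L\to\infty$ therefore lie between $e^{-\eta u}m(u)$ and $e^{\eta u}m(u)$. We integrate Eq.~(\ref{eq:pair}) against $w/M_L$, and let first $L\to\infty$ and then $\eta\to0$. This gives Eq.~(\ref{eq:goal}) and proves (IV).

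The bound is sharp. For $\tau$ and $\nu$ as in Eq.~(\ref{eq:family}), the ratio in Eq.~(\ref{eq:eps}) equals $z(u)m(u)/\alpha$. The best accuracy over all monotonic clocks and all jump rates is thus
\begin{equation}
\inf\varepsilon=\inf_{\alpha,\lambda}\,\sup_{u\in U}\left|\ln\frac{z(u)(1-e^{-\lambda u})}{\alpha\lambda}\right| .
\end{equation}
The right side can be evaluated from $P(\Delta t_{\rm b})$ alone, without any two-time data.

The SiO$_2$ data of Ref.~\cite{VBC} show the qualitative features of (II), but their fitted exponents do not match it. They are $P\propto\Delta t_{\rm b}^{-\kappa}$ with $\kappa=1.0$, $0.9$, $0.6$ and $0.3$ for $T_{\rm f}=2500$, $2750$, $3000$ and $3250$~K, whereas Eq.~(\ref{eq:P}) has $\kappa=1+\alpha$ at short times. Result (IV) makes this difference quantitative. Suppose that the power law holds on $[u_1,u_2]\subset U$ with $\lambda u_2\le1$. Since $S$ decreases, $z(u_2)/z(u_1)\ge(u_2/u_1)^{-\kappa}$. Also $m(u_2)/m(u_1)\ge(1-e^{-1})u_2/u_1$. Equation (\ref{eq:goal}) then gives
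\begin{equation}
2\varepsilon\ge(1-\kappa)\ln\frac{u_2}{u_1}+\ln(1-e^{-1}).
\end{equation}
If one decade of the fitted range lies below $1/\lambda$, we obtain $\varepsilon\ge0.23$ at $3000$~K and $\varepsilon\ge0.57$ at $3250$~K. Under this condition, age independent cage times and an accurate material time for the persistence exclude each other at these temperatures. At the two lower temperatures one decade gives no constraint, and the full function $z(u)$ would have to be tested.

In summary, we have classified the glasses in which only the jump rate ages and a material time exists. For the persistence after a quench, the cage time distribution, the jump rate, the clock and the master curve are fixed by an exponent $\alpha$, a rate $\lambda$ and a time shift $t_*$. Every such case is realized by a dynamics with detailed balance. When the two pictures hold only approximately, the escape rate from a cage keeps its form with the same accuracy, and its crossover is still set by the equilibration rate. Among displacement functions, only those linear in the number of jumps have an exact material time. None of this depends on how the relaxation time varies with temperature, so the same laws apply to strong and fragile glass formers.

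\end{document}
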